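\documentclass[final]{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\mesh}{\mathcal{T}_h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\nm}[1]{\Vert #1\Vert}
\allowdisplaybreaks

\title{A Reynolds-robust solver for divergence-free Hybrid Discontinuous Galerkin discretizations of the Oseen problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flow solvers based on (relaxed) $H(\dv)$-conforming Hybrid Discontinuous Galerkin (HDG) methods solve Stokes problems cheaply and therefore treat convection explicitly. We show that an implicit treatment needs only a bounded number of these Stokes solves. We consider Oseen problems with no-slip conditions on quasi-uniform unstructured meshes in two and three dimensions, for any fixed polynomial degree and any Lipschitz wind, including recirculating ones. At large mesh P\'eclet numbers the discretization contains a consistent jump stabilization. We construct a preconditioned conjugate gradient method which converges in $O(1+L\Delta t)$ steps for a fixed tolerance, up to a factor $\log(2+L\Delta t)$. Here $L$ is the Lipschitz constant of the wind and $\Delta t$ the time step. The bound does not depend on the viscosity, the mesh size or the Courant number. One step costs two symmetric Stokes solves with constant coefficients and $O(N\log N)$ further operations on a mesh with $N$ elements. The key idea is to decompose solenoidal fields, in space and in frequency, into pieces on which the Oseen operator can be replaced by a scalar transport operator with a triangular matrix.
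\end{abstract}

\begin{keywords}
Oseen equations, Hybrid Discontinuous Galerkin methods, $H(\dv)$-conforming finite elements, Reynolds-robust preconditioning
\end{keywords}
\begin{AMS}
65F08, 65N22, 65N30, 65N55, 76D07
\end{AMS}

\section{Introduction and structure of the paper}
Lehrenfeld and Sch\"oberl \cite{LS16} solve the incompressible Navier--Stokes equations by alternating explicit transport steps with a Stokes-type problem, which they discretize by an $H(\dv)$-conforming HDG method. Lederer, Lehrenfeld and Sch\"oberl \cite{LLS1,LLS2} lowered the cost of the Stokes part by relaxing the normal continuity. This approach is efficient because the Stokes matrix is symmetric and does not change in time. Its price is a CFL restriction or a splitting error. Implicit convection avoids both, but leads in every time step to an Oseen problem
\begin{equation}\label{eq:oseen}
\left\{\begin{array}{rcll}
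\sigma u-\nu\Delta u+(b\cdot\nabla)u+\nabla p&=&f&\text{in }\Omega,\\
\dv u&=&0&\text{in }\Omega,
\end{array}\right.
\end{equation}
with $u=0$ on $\partial\Omega$, a new solenoidal wind $b$ and $\sigma\approx1/\Delta t$. In this work we ask whether \eqref{eq:oseen} is really harder to solve than a Stokes problem.

Solvers for \eqref{eq:oseen} that do not deteriorate as $\nu\to0$ have been sought for a long time, cf.\ \cite{ESW}. For $b=0$ parameter-robust preconditioning is well understood \cite{MW}. If the Stokes operator serves as a preconditioner for $b\ne0$, as in \cite{Widlund}, the bound on the number of iterations grows like the minimum of $\nm{b}_\infty(\sigma\nu)^{-1/2}$ and the Courant number $\nm{b}_\infty/(\sigma h)$. For block preconditioners, among them those derived from a formal commutator argument \cite{KLW}, the estimates in \cite{KS,LW} are uniform in $h$ but not in $\nu$. Augmented Lagrangian preconditioners admit bounds that are uniform in $\nu$ \cite{BO06,BO11}, provided that the augmented nonsymmetric velocity block is inverted exactly. Multigrid methods for this block are very successful in experiments \cite{BO06,FMW,FMSW,FK}, but their theory does not cover dominant convection. Even for scalar problems, robust results concern special situations such as flow-aligned grids \cite{OR} or monotone schemes \cite{CKP}.

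\paragraph{Main contributions and structure of the paper}
Our main result, Theorem~\ref{thm:main}, reduces the discrete Oseen problem to a number of Stokes solves that depends only on the tolerance and on $L/\sigma$, where $L$ is the Lipschitz constant of the wind. The remaining work is almost linear. Thus time steps $\Delta t\approx1/L$ are admissible for all $h$ and $\nu$. The same quantity $L$ governs the Reynolds-semi-robust error estimates of \cite{SLLL}. The Stokes solves can be carried out with the relaxed method of \cite{LLS1}. We are not aware of an earlier bound of this kind for the Oseen problem.

The proof uses several classical ideas: the fictitious space lemma \cite{Nep}, norms that contain a dual norm of the convective derivative \cite{Verfuerth,CDW}, commutator estimates \cite{Calderon}, downwind sweeps \cite{LR}, patch smoothers \cite{AFW}, and multiscale representations of solenoidal fields \cite{Lemarie}. The new ingredient is a decomposition of discrete solenoidal fields that is stable in the graph norm of the convective operator. In space we localize to cubes of size proportional to $|b|/L$. On such a cube the wind has an almost constant direction, so there are no closed streamlines. In frequency we localize to dyadic bands. On such a band, physical and numerical dissipation act like a reaction term.

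In section~\ref{sec:method} we introduce the discretization and state the main result. Section~\ref{sec:constr} is devoted to the construction of the preconditioners, which are analyzed in section~\ref{sec:ana}. In section~\ref{sec:cost} we count operations and discuss the limits of the result.

\section{Divergence-free HDG methods for the Oseen problem}\label{sec:method}
\subsection{Preliminaries and Notation}
Let $\Omega\subset\rr^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope and $\mesh$ a shape-regular, quasi-uniform simplicial mesh with $N\ge2$ elements of maximal diameter $h$. The degree $k\ge1$ is fixed. Functions are extended by zero to $\rr^d$. We write $(\cdot,\cdot)$ and $\nm{\cdot}$ for the $L^2$ product and norm, $|\cdot|_n$ for the $H^n$ seminorm, and $\nm{u}_{-n}=\nm{|\xi|^{-n}\hat u}$, where $\hat u$ is the Fourier transform. Jumps and averages on facets are denoted by $[\cdot]$ and $\{\cdot\}$, and
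\[
\nm{u}_{1,h}^2:=\sum_{T\in\mesh}\nm{u}_{1,h,T}^2,\qquad \nm{u}_{1,h,T}^2:=\nm{\nabla u}_T^2+h^{-1}\nm{[u]}_{\partial T}^2 .
\]
The constants hidden in $\lesssim$ and $\simeq$ depend only on $d$, $k$, the shape-regularity and quasi-uniformity constants, and the constants in Assumptions~\ref{ass:form} and \ref{ass:stokes} other than $\kappa$. They never depend on $h$, $\nu$, $\sigma$ or the wind.

\subsection{Finite element spaces}
We work in the solenoidal subspace of the $BDM_k$ space,
\[
V_h:=\{v\in H_0(\dv,\Omega):\ \dv v=0,\ v|_T\in[\mathcal P^k(T)]^d\ \forall T\in\mesh\}.
\]
No basis of $V_h$ is needed. Let $I_h$ be the Raviart--Thomas interpolation of index $k$ \cite{BBF}. It maps solenoidal fields supported in $\Omega$ into $V_h$ and is the identity on $V_h$. For $1\le n\le k+1$ we have
\begin{equation}\label{eq:interp}
\nm{u-I_hu}_T+h\nm{\nabla(u-I_hu)}_T\lesssim h^n|u|_{n,T},\qquad u-I_hu\perp[\mathcal P^{k-1}(T)]^d .
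\end{equation}
The use of this orthogonality for convective terms goes back to \cite{GSS,BBG}. By \eqref{eq:interp} and the trace inequality, $I_h$ is locally stable in $\nm{\cdot}_{1,h}$. It is also defined, and stable in $L^\infty(T)$, for $H(\dv)$ fields that are piecewise polynomial on some other partition.

\subsection{HDG formulation of the Oseen problem}
Let $\nu a_h$ be the viscous form of \cite{LS16,LLS1}, with a sufficiently large penalty and after facet-wise elimination of the tangential unknowns. It is sparse and symmetric, and $a_h(v,v)\simeq\nm{v}_{1,h}^2$ on $V_h$, cf.\ \cite[Section 4.1]{LLS1}. Let $b_h\in V_h$ be the wind, and let $L>0$ satisfy
\begin{equation}\label{eq:L}
|b_h(x)-b_h(y)|\le L\,(|x-y|+h)\qquad\text{for almost all }x,y\in\rr^d .
\end{equation}
If $b_h=I_hb$ with $b\in[W_0^{1,\infty}(\Omega)]^d$, we can take $L\simeq\nm{\nabla b}_\infty$. We set $\gamma_T:=Lh+\nm{b_h}_{L^\infty(T)}$, let $\gamma_F$ be the larger of the two values next to an interior facet $F$, and define
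\begin{align*}
c(u,v)&:=\sum_T(b_h\cdot\nabla u,v)_T-\sum_F(b_h\cdot n\,[u],\{v\})_F,\\
s(u,v)&:=\sum_F\gamma_F\sum_{i=0}^kh^{2i}([\partial_n^iu],[\partial_n^iv])_F ,
\end{align*}
with sums over the interior facets. The form $c$ is skew-symmetric on element-wise $H^1$ functions, and $c(u,v)=-(u,b_h\cdot\nabla v)$ for $v\in H^1$. The discretization is: Find $u_h\in V_h$, s.t.
\begin{equation}\label{eq:disc}
m(u_h,v)=(f,v)\qquad\forall v\in V_h,\tag{O}
\end{equation}
where
\begin{equation}\label{eq:m}
m(u,v):=\sigma(u,v)+\nu a_h(u,v)+c(u,v)+\tfrac12\sum_F(|b_h\cdot n|[u],[v])_F+s(u,v).
\end{equation}
This is the usual upwind method, supplemented by the interior penalty $s$, cf.\ \cite{BH,Burman}. It is pointwise divergence free and pressure robust. For $u\in[H^{k+1}(\Omega)]^d$ we have $s(u,\cdot)=0$ and $s(I_hu,I_hu)\lesssim\max_T\gamma_T\,h^{2k+1}|u|_{k+1}^2$. Hence $s$ is consistent and has the same order $k+\frac12$ as the upwind term.

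With $\mu:=\sigma+L$ we introduce the Stokes norm, the energy norm and the graph norm,
\begin{gather*}
\tn{v}_0^2:=\mu\nm{v}^2+\nu\nm{v}_{1,h}^2,\qquad \tn{v}^2:=\tn{v}_0^2+s(v,v),\\
\tn{v}_*^2:=\tn{v}^2+\sup_{z\in V_h}\frac{c(v,z)^2}{\tn{z}^2}.
\end{gather*}
Let $M:V_h\to V_h'$ be the operator of $m$. We use only the following properties.

\begin{assumption}\label{ass:form}
$M$ and $M^*$ can be applied in $O(N)$ operations, and there is $\kappa\ge1$ such that
\[
|m(u,v)-c(u,v)|\lesssim\tn{u}\,\tn{v},\qquad \tn{u}\le\kappa\sup_{z\in V_h}\frac{m(u,z)}{\tn{z}}\qquad\forall u,v\in V_h .
\]
\end{assumption}

For the form \eqref{eq:m} we have $m(v,v)\gtrsim(\sigma/\mu)\tn{v}^2$, so that $\kappa\simeq1+L/\sigma$ is admissible.

\begin{remark}\label{rem:upwind}
Inverse inequalities give $s(v,v)\lesssim\max_T\gamma_T\,h\nm{v}_{1,h}^2$. Without $s$, the form \eqref{eq:m} therefore satisfies Assumption~\ref{ass:form} with $\kappa\simeq1+L/\sigma+\max_T\gamma_Th/\nu$. So the unmodified upwind method is covered if the mesh P\'eclet number is bounded. A Newton term bounded by $CL\nm{u}\nm{v}$ may be added to $m$ if $\sigma\ge2CL$.
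\end{remark}

\subsection{The Stokes solver}
Our only global solver is the following one.

\begin{assumption}\label{ass:stokes}
$B_0:V_h'\to V_h$ is symmetric positive definite (SPD) with $\langle B_0^{-1}v,v\rangle\simeq\tn{v}_0^2$.
\end{assumption}

We recall the fictitious space lemma \cite{Nep}.

\begin{lemma}[Fictitious space]\label{lem:fict}
Let $A:X\to X'$ be SPD on a finite dimensional space, and let $R:X\to V_h$ be linear and onto. Then $B=RA^{-1}R^*$ is SPD and
\[
\langle B^{-1}v,v\rangle=\min\{\langle Ax,x\rangle:Rx=v\}.
\]
\end{lemma}

An exact solve of the $H(\dv)$-conforming Stokes problem with reaction $\mu$ satisfies Assumption~\ref{ass:stokes}. So does the cheaper relaxed method. Given $g\in V_h'$, solve the pressure robust scheme of \cite[Section 2.5]{LLS1} with the additional term $\mu(u_{\mathcal T},v_{\mathcal T})$ and the right hand side $g(\mathcal Rv_{\mathcal T})$, and return $\mathcal Ru_{\mathcal T}$. Here $\mathcal R$ is the averaging reconstruction of \cite[Section 3.4]{LLS1}. It maps weakly solenoidal functions into $V_h$, is the identity on $V_h$, and is stable in the energy norm. By scaling it is also stable in $L^2$. Thus Lemma~\ref{lem:fict} applies, where $v\in V_h$ is lifted with its projected tangential averages as interior facet unknowns. As long as $L\lesssim\sigma$, the same Stokes matrix serves for all winds.

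\subsection{The iterative method}
In section~\ref{sec:constr} we construct SPD operators $B_1,B_2:V_h'\to V_h$. We apply the conjugate gradient method with the preconditioner $B_2$ to
\begin{equation}\label{eq:normal}
M^*B_1M\,u_h=M^*B_1f .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:form} and \ref{ass:stokes} hold. Then
\[
\operatorname{cond}(B_2M^*B_1M)\lesssim\kappa^2 .
\]
For $\varepsilon\in(0,1)$ the iterates satisfy $\tn{u_h-u^n}_*\le\varepsilon\tn{u_h-u^0}_*$ after $n\lesssim\kappa\log(2\kappa/\varepsilon)$ steps. Every step takes two applications of $B_0$ and $O(N\log N)$ further operations. Apart from $B_0$, the setup takes $O(N\log N)$ operations. For the discretization \eqref{eq:disc}, \eqref{eq:m} this holds with $\kappa\simeq1+L/\sigma$, for all $\nu,\sigma,h>0$.
\end{theorem}

\section{On the construction of the preconditioners}\label{sec:constr}
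\subsection{Spline kernels}
Let $\ell_j:=2^jh$ for $j\ge0$. For a kernel $\zeta$ we write $\zeta_j:=\ell_j^{-d}\zeta(\cdot/\ell_j)$ and $\check\zeta:=\zeta(-\,\cdot)$. We call $\zeta\in C_c^{k+2}(\rr^d)$ a \emph{band kernel} if
\begin{equation}\label{eq:band}
|\hat\zeta(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})^{k+2}.
\end{equation}
Let $\theta$ be the tensor product of centered cardinal B-splines of order $2k+6$. By matching Taylor coefficients we find an even trigonometric polynomial $a$ such that the tensor product spline $\varphi$ with $\hat\varphi(\xi)=\hat\theta(\xi)^2\prod_la(\xi_l)$ satisfies $\hat\varphi=1+O(|\xi|^{2k+4})$. The low-pass filters $P_ju:=\varphi_j*u$ reproduce $\mathcal P^k$. For vector fields $\eta,u$ we write $\eta*u=\sum_l\eta_l*u_l$.

\begin{lemma}[Solenoidal bands]\label{lem:kernels}
There are finitely many pairs $(\zeta^\tau,\eta^\tau)$ of vector-valued band kernels with $\dv\zeta^\tau=0$ such that
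\[
(P_j-P_{j+1})u=\sum_\tau\zeta^\tau_j*(\eta^\tau_j*u)\qquad\text{for all }u\in[L^2(\rr^d)]^d\text{ with }\dv u=0 .
\]
The kernels are splines with integer knots and degree at most $3k+7$ in each variable.
\end{lemma}
\begin{proof}
The two-scale relation of $\theta$ gives $\hat\varphi(\xi)-\hat\varphi(2\xi)=\hat\theta(\xi)^2t(\xi)$, where the trigonometric polynomial $t$ vanishes to order $2k+4$ at the origin. Hence $t=\sum_{|\alpha|=k+2}(e^{\mathrm i\xi}-1)^\alpha t_\alpha$ with trigonometric polynomials $t_\alpha=O(|\xi|^{k+2})$. The factor $(e^{\mathrm i\xi_l}-1)/(\mathrm i\xi_l)$ is the Fourier transform of the indicator function of $[-1,0]$. Therefore
\[
\varphi-2^{-d}\varphi(\cdot/2)=\sum_{|\alpha|=k+2}\partial^\alpha\theta*\eta_\alpha
\]
with spline band kernels $\eta_\alpha$ of the stated degree. For every $\alpha$ choose an index $m$ with $\alpha_m>0$, and for $\tau=(\alpha,l)$, $1\le l\le d$, put
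\[
\zeta^\tau:=(e_l\partial_m-e_m\partial_l)\,\partial^{\alpha-e_m}\theta,\qquad\eta^\tau:=\eta_\alpha e_l .
\]
The terms with $e_l\partial_m$ sum to $(P_j-P_{j+1})u$. The terms with $e_m\partial_l$ sum to a convolution of $\dv u=0$.
\end{proof}

\subsection{Cubes adapted to the wind}
Let $\beta(x)$ be the mean value of $b_h$ over $x+[-\frac h2,\frac h2]^d$, and let $\rho:=|\beta|/L$. From \eqref{eq:L} we obtain
\begin{equation}\label{eq:beta}
\dv\beta=0,\quad|\nabla\beta|\le4L,\quad|\beta-b_h|\le2Lh,\quad\rho\le\operatorname{dist}(\cdot,\rr^d\setminus\Omega)+2h .
\end{equation}
In particular $\gamma_T\simeq L(h+\rho)$ on $T$. Let $K=K(d,k)$ be a large integer, specified below, and $\Gamma:=200K$. For $i\ge0$ put
\[
\omega_i:=\sum_{x'\in\ell_i\mathbb Z^d,\ \rho(x')\ge\Gamma\ell_i}\theta\Big(\frac{\cdot-x'}{\ell_i}\Big).
\]
Every point $x_Q\in\ell_i\mathbb Z^d$ with $\Gamma\ell_i\le\rho(x_Q)\le3\Gamma\ell_i$ defines an index $Q$. We associate to it
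\[
r:=\ell_i,\qquad U:=Lr,\qquad\chi_Q:=(1-\omega_{i+1})\,\theta\Big(\frac{\cdot-x_Q}{r}\Big),
\]
and the balls $\ball_t$ with center $x_Q$ and radius $tKr$. The dependence of $i$, $r$, $U$ and $\ball_t$ on $Q$ is not reflected in the notation.

For each $Q$ we use rotated coordinates with origin $x_Q$ in which $\beta(x_Q)$ is a positive multiple of $(1,\dots,1)$. All kernels, and the \emph{lattice} $h\mathbb Z^d$, refer to these coordinates. We identify $Q$ with the cube $[-2Kr,2Kr]^d$ and let $\tilde\chi:=\sum_{n\in\mathbb Z^d,\,|n|_\infty\le3K/2}\theta(\cdot/r-n)$.

We choose $K$ so large that all kernels are supported in a ball of radius less than $K/2$, and that $\chi_Q$ and the functions $y^{(j)}$, $v_Q$, $u_Q$, $P_ju_Q$, $\eta^\tau_j*v_Q$, $\eta^\tau_j*u_Q$ ($j\le i$) defined below are supported in $\ball_1$, together with their interpolants. Each of these supports has a radius $C(d,k)r$. Then $\tilde\chi=1$ on $\ball_1$, and $\tilde\chi$ is compactly supported in the interior of $Q$.

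\begin{lemma}[Covering]\label{lem:cover}
The balls $\ball_{12}$ lie in $\Omega$ and have bounded overlap. On $\ball_{12}$ we have $\rho\simeq r$, $\gamma_T\simeq U$, and all components of $\beta$ are positive. Further $\sum_Q\chi_Q=\omega_0$, and $\omega_0=1$ where $\rho\ge(\Gamma+4K)h$.
\end{lemma}
\begin{proof}
On $\ball_{12}$ we have $|\beta-\beta(x_Q)|\le48KU\le|\beta(x_Q)|/4$. This gives the positivity, $\rho\simeq r$ and, by \eqref{eq:beta}, the inclusion in $\Omega$. Intersecting balls have comparable sizes and centers on lattices of that size, so the overlap is bounded.

If the supports of B-splines of the levels $i$ and $i+1$ meet, the values of $\rho$ at their centers differ by at most $12K\ell_i$. Hence $\omega_i=1$ on the support of $\omega_{i+1}$, and $\omega_{i+1}=1$ on the support of each level $i$ spline whose center has $\rho>3\Gamma\ell_i$. So the $\chi_Q$ of level $i$ sum to $(1-\omega_{i+1})\omega_i=\omega_i-\omega_{i+1}$, and the sum over $i$ telescopes. The last claim follows from $|\nabla\rho|\le4$.
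\end{proof}

\subsection{Solenoidal localization}\label{sec:loc}
Let $v\in V_h$ and let $\bar v$ be its mean value on $Q$. The function $g:=\dv(\chi_Q(v-\bar v))=\nabla\chi_Q\cdot(v-\bar v)$ has integral zero. We remove this divergence by an explicit formula. Let $\pi_0$ be the one-dimensional projection onto piecewise constants on $h\mathbb Z$, and let $\phi$ be the one-dimensional factor of $\varphi$. The one-dimensional operators
\[
A_{-1}:=\id,\qquad A_jf:=\phi_j*\pi_0f\quad(0\le j\le i),\qquad A_{i+1}f:=\phi_i\int_\rr f
\]
preserve the integral. Hence the fields $y^{(j)}$, $-1\le j\le i$, with components
\begin{equation}\label{eq:y}
y^{(j)}_l:=\int_{-\infty}^{x_l}\big(A_{j+1}^{\otimes(l-1)}\otimes(A_j-A_{j+1})\otimes A_j^{\otimes(d-l)}\big)g
\end{equation}
have compact support, and $\dv y^{(j)}=(A_j^{\otimes d}-A_{j+1}^{\otimes d})g$. With $y^0:=y^{(-1)}$ and $y^1:=\sum_{j=0}^iy^{(j)}$ we get $\dv(y^0+y^1)=g$. We define
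\[
v_Q:=I_h\big(\chi_Q(v-\bar v)-y^0-y^1\big)\in V_h,\qquad u_Q:=\Pi v_Q .
\]
Here $\Pi$ is the Raviart--Thomas interpolation of index $k$ on the lattice cells \cite{BBF}. It is well defined on $V_h$, and $\dv u_Q=0$.

\subsection{Transport sweeps}
Let $X_Q$ be the space of discontinuous scalar functions of degree $4k+9$ in each variable on the lattice cells of $Q$. Let $c_Q$ be the analogue of $c$ with the wind $\beta$, summed over all lattice cells and faces, with functions extended by zero. We introduce the damping rates
\[
\lambda(t):=\mu+\nu t^2+(\mu+U/h)(ht)^{2k+2},\qquad\sigma_j:=\lambda(1/\ell_j),
\]
and the upwind forms
\[
m_j(x,y):=\sigma_j(x,y)+c_Q(x,y)+\tfrac12\sum_F(|\beta\cdot n|[x],[y])_F .
\]
All components of $\beta$ are positive on $Q$. Therefore the operator $M_{Q,j}$ of $m_j$ is block triangular in the lexicographic order of the cells, and it is inverted by a single sweep. We set
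\[
\nm{x}_j^2:=m_j(x,x),\qquad\nm{x}_{j,*}^2:=\nm{x}_j^2+\sup_{y\in X_Q}\frac{c_Q(x,y)^2}{\nm{y}_j^2}.
\]
Let $S$ be the symmetric part of $M_{Q,j}$. The Gram operator of $\nm{\cdot}_{j,*}$ is $M_{Q,j}^*S^{-1}M_{Q,j}$, and its inverse is
\begin{equation}\label{eq:sym}
N_{Q,j}:=\tfrac12\big(M_{Q,j}^{-1}+M_{Q,j}^{-*}\big).
\end{equation}
These norms and operators act componentwise on tuples $x=(x^\tau)_\tau$ in $X_Q$.

\subsection{The preconditioners}
For $0\le j<i$ we define
\[
E_{Q,j}v:=(\eta^\tau_j*u_Q)_\tau,\qquad R_{Q,j}x:=I_h\sum_\tau\zeta_j^\tau*(\tilde\chi x^\tau)\in V_h .
\]
The components of $E_{Q,j}v$ lie in $X_Q\cap H_0^1(Q)$. We further need a grid-scale part and a remainder,
\[
D_Qv:=v_Q-I_hP_0u_Q,\qquad Zv:=v-\sum_Q(v_Q-I_hP_iu_Q),\qquad W:=Z+\sum_QD_Q .
\]
Lemma~\ref{lem:kernels} gives $R_{Q,j}E_{Q,j}v=I_h(P_j-P_{j+1})u_Q$, and hence
\begin{equation}\label{eq:decomp}
v=Zv+\sum_QD_Qv+\sum_{Q,j}R_{Q,j}E_{Q,j}v\qquad\forall v\in V_h .
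\end{equation}
For a mesh vertex $a$ let $V_a\subset V_h$ consist of the functions supported in the vertex patch, and let $S_a$ be the Gram operator of $\tn{\cdot}$ on $V_a$. Identifying $X_Q$ with its dual by the $L^2$ product, we set
\begin{align*}
B_1&:=ZB_0Z^*+\sum_aS_a^{-1}+\sum_{Q,j}\sigma_j^{-1}R_{Q,j}R_{Q,j}^*,\\
B_2&:=WB_1W^*+\sum_{Q,j}R_{Q,j}N_{Q,j}R_{Q,j}^* .
\end{align*}

\section{Convergence analysis}\label{sec:ana}
We show that $B_1$ is a preconditioner for the energy norm and that $B_2$ is one for the graph norm.

\subsection*{Preliminaries}
We fix $Q$. An index $Q$ on a norm restricts it to the elements that meet $\ball_{11}$, and
\[
\tn{v}_{*,Q}^2:=\tn{v}_Q^2+\sup\{c(v,z)^2/\tn{z}^2:\ z\in V_h,\ \operatorname{supp}z\subset\ball_5\}.
\]
The bounded overlap gives
\begin{equation}\label{eq:sum}
\sum_Q\tn{v}_Q^2\lesssim\tn{v}^2,\qquad\sum_Q\tn{v}_{*,Q}^2\lesssim\tn{v}_*^2 .
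\end{equation}
For the second estimate, scale the maximizers such that $c(v,z_Q)=\tn{z_Q}^2$ and test with $\sum_Qz_Q$.

Let $B(x,Kh)$ be the ball of radius $Kh$ around $x$. For scalar or vector-valued functions we use
\begin{align*}
\osc_n(u)^2&:=h^{-d}\int_{\rr^d}\inf_{p\in\mathcal P^n}\nm{u-p}_{B(x,Kh)}^2\,dx,\\
\nm{u}_{\osc}^2&:=\mu\nm{u}^2+\nu h^{-2}\osc_0(u)^2+Uh^{-1}\osc_k(u)^2,\\
\nm{u}_\lambda^2&:=\int_{\rr^d}\lambda(|\xi|)|\hat u|^2\,d\xi,\qquad
\nm{u}_\flat^2:=\nm{u}^2+h^2\sum_T\nm{\nabla u}_T^2+h^{-2k}\nm{u}_{-k}^2 .
\end{align*}
The norm $\nm{\cdot}_{\osc}$ is used for discrete functions, $\nm{\cdot}_\lambda$ for smooth ones, and $\nm{\cdot}_\flat$ for functions that oscillate at the grid scale. From the definitions and $h\le r$ we have
\begin{equation}\label{eq:basic}
L\le\min(\mu,U/h),\qquad\sigma_0\osc_k(u)^2\lesssim\nm{u}_{\osc}^2,\qquad\mu^{1/2}h\nm{\nabla u}\lesssim\nm{u}_\lambda .
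\end{equation}
If $u$ is orthogonal to $\mathcal P^{k-1}$ on every element, or on every lattice cell, then duality gives
\begin{equation}\label{eq:neg}
\nm{u}_{-k}\lesssim h^k\nm{u}.
\end{equation}
Since $P_0$ reproduces $\mathcal P^k$, inverse inequalities give
\begin{equation}\label{eq:P0}
\sum_T\big(\nm{u-P_0u}_T^2+h^2\nm{\nabla(u-P_0u)}_T^2\big)\lesssim\osc_k(u)^2,
\end{equation}
where the sum runs over the elements on which $u$ is a polynomial of degree at most $k$.

\subsection{Estimates in Fourier space}
A difference of order $n+1$ with step $|y|\le h$ annihilates $\mathcal P^n$, so its $L^2$ norm is $\lesssim\osc_n(u)$ for $0\le n\le k$. We average over $y$ and use Plancherel's theorem. This yields
\begin{equation}\label{eq:fourier}
\int\min(1,h|\xi|)^{2n+2}|\hat u|^2\lesssim\osc_n(u)^2,\qquad
\int\lambda\big(\min(|\xi|,h^{-1})\big)|\hat u|^2\lesssim\nm{u}_{\osc}^2 .
\end{equation}
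By the decay of $\hat\varphi$ it follows that $\nm{P_0u}_\lambda\lesssim\nm{u}_{\osc}$.

\begin{lemma}[Square functions]\label{lem:square}
Let $\zeta$ be a band kernel and $\Theta_j^\zeta u:=\beta\cdot\nabla(\zeta_j*u)-\zeta_j*\dv(\beta u)$, taken componentwise. Then
\begin{subequations}
\begin{align}
\Big\Vert\sum_j\zeta_j*x_j\Big\Vert_\lambda^2&\lesssim\sum_j\sigma_j\nm{x_j}^2,\label{eq:sq1}\\
\sum_j\sigma_j\sum_{n=0}^{k+1}\ell_j^{2n}|\zeta_j*u|_n^2&\lesssim\nm{u}_{\osc}^2,\label{eq:sq2}\\
\sum_j\Big(\sigma_j\nm{\zeta_j*u}^2+\frac{U^2}{\sigma_j}|\zeta_j*u|_1^2\Big)&\lesssim\sigma_0\big(\nm{u}^2+h^{-2k}\nm{u}_{-k}^2\big),\label{eq:sq3}\\
\sum_j\nm{\Theta_j^\zeta u}^2&\lesssim L^2\nm{u}^2.\label{eq:sq4}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Let $t=|\xi|$. By \eqref{eq:band},
\[
\sum_j\max\big(\ell_jt,(\ell_jt)^{-1}\big)^{2k+2}\,|\hat\zeta(\ell_j\xi)|^2\lesssim1 .
\]
With the Cauchy--Schwarz inequality, \eqref{eq:sq1} follows from $\lambda(t)\le\sigma_j\max(1,\ell_jt)^{2k+2}$. Estimate \eqref{eq:sq2} follows from \eqref{eq:fourier} and
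$\sigma_j\le\lambda(\min(t,h^{-1}))\max(1,(\ell_jt)^{-1})^{2k+2}$.
For \eqref{eq:sq3} we use $\sigma_j\le\sigma_0$ and
$U^2t^2/\sigma_j\le(U/h)(ht)^{-2k}(\ell_jt)^{2k+2}$.

The operator $\Theta_j^\zeta$ has the kernel $(\beta(x)-\beta(y))\cdot\nabla\zeta_j(x-y)$. It is supported in $|x-y|\lesssim\ell_j$ and is $O(L\ell_j^{-d})$, and its gradient in $y$ is $O(L\ell_j^{-d-1})$. Its integral over $y$ vanishes because $\dv\beta=0$. Hence
\[
\nm{\Theta^\zeta_ju}\lesssim L\min\big(\ell_j|u|_1,\ \ell_j^{-1}\nm{u}_{-1}\big).
\]
If $u_n$ is the part of $u$ with frequencies $2^n\le|\xi|<2^{n+1}$, we obtain $\nm{\Theta^\zeta_ju_n}\lesssim L\min(2^n\ell_j,(2^n\ell_j)^{-1})\nm{u_n}$. Young's inequality for sequences gives \eqref{eq:sq4}.
\end{proof}

\subsection{Analysis of the localization}
For $z\in V_h$ let $\delta(z):=\nm{z-\bar z}_{\ball_{10}}$, where $\bar z$ is the mean value on $Q$. Nodal averaging and the Poincar\'e inequality on a ball, cf.\ \cite{Brenner}, give $\delta(z)\lesssim\min(\nm{z}_Q,r\nm{z}_{1,h,Q})$. Consequently
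\begin{equation}\label{eq:delta}
\Big(\mu+\Big(\frac{\nu}{h^2}+\frac Uh\Big)\frac{h^2}{r^2}\Big)\delta(z)^2\lesssim\tn{z}_Q^2 .
\end{equation}

\begin{lemma}[Cut-off]\label{lem:cut}
Let $\chi$ be supported in $\ball_8$ with $|\chi|\le1$ and $|\nabla\chi|\lesssim1/r$. Then $\nm{\chi(z-\bar z)}_{\osc}\lesssim\tn{z}_Q$ for all $z\in V_h$.
\end{lemma}
\begin{proof}
The elements that meet a ball $B=B(x,Kh)\subset\ball_{10}$ are connected through boundedly many facets that meet $B$. The difference of two polynomials of degree $k$ is controlled by the jumps of their normal derivatives on one facet. Summing over these elements and facets we get
\[
\inf_{p\in\mathcal P^0}\nm{z-p}_B^2\lesssim h^2\sum_T\nm{z}_{1,h,T}^2,\qquad
\inf_{p\in\mathcal P^k}\nm{z-p}_B^2\lesssim\sum_F\sum_{n=0}^kh^{2n+1}\nm{[\partial^n_{n_F}z]}_F^2 .
\]
Replacing $\chi$ by $\chi(x)$ on $B$ causes an error $\lesssim(h/r)\nm{z-\bar z}_B$. We integrate over $x$ and use $\gamma_F\simeq U$ and \eqref{eq:delta}.
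\end{proof}

We fix such a function $\chi$ with $\chi=1$ on $\ball_7$ and write $z^Q:=\chi(z-\bar z)$.

\begin{lemma}[Localization]\label{lem:loc}
For $v\in V_h$ we have $v_Q=\chi_Q(v-\bar v)-y^1+w$ with
\begin{equation}\label{eq:yw}
\nm{y^1}+r\nm{\nabla y^1}+\frac rh\big(\nm{I_hy^0}+\nm{w}\big)\lesssim\delta(v).
\end{equation}
Further, with $e:=v_Q-u_Q$,
\begin{equation}\label{eq:vQ}
\nm{v_Q}_{\osc}\lesssim\tn{v}_Q,\qquad\nm{e}+h^{-k}\nm{e}_{-k}\lesssim\osc_k(v_Q).
\end{equation}
\end{lemma}
\begin{proof}
We have $\nm{g}\lesssim\delta(v)/r$ and $\nm{g}_{L^\infty(T)}\lesssim r^{-1}h^{-d/2}\nm{v-\bar v}_T$. By \eqref{eq:y}, $|y^0(x)|$ is bounded by $Ch$ times the maximum of $|g|$ within a distance $Ch$ of $x$. The $L^\infty$ stability of $I_h$ gives the bound for $I_hy^0$.

For $0\le j<i$, the function $\nabla y^{(j)}$ arises from $\pi_0^{\otimes d}g$ by a Fourier multiplier of size $\lesssim\min(\ell_j|\xi|,(\ell_j|\xi|)^{-1})$. The sum of these multipliers is bounded. The function $\nabla y^{(i)}$ arises from $\pi_0^{\otimes d}g$ by an integral kernel of size $r^{-d}$ on $\ball_1\times\ball_1$. Thus $\nm{\nabla y^1}\lesssim\nm{g}$, and Friedrichs' inequality bounds $\nm{y^1}$.

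Next, $w=(I_h-\id)(\chi_Q(v-\bar v)-y^1)-I_hy^0$. On each element we may subtract a constant from $\chi_Q$, since $I_h$ reproduces $v-\bar v$. Then \eqref{eq:interp} and an inverse inequality complete the proof of \eqref{eq:yw}.

We have $\osc_n(y^1)+\osc_n(w)\lesssim(h/r)\delta(v)$. So Lemma~\ref{lem:cut} and \eqref{eq:delta} give the first estimate in \eqref{eq:vQ}. The operator $\Pi$ reproduces $[\mathcal P^k]^d$ and is stable in $L^\infty$ on each cell. With inverse inequalities this gives $\nm{e}\lesssim\osc_k(v_Q)$. Finally, $e$ is orthogonal to $[\mathcal P^{k-1}]^d$ on each cell, and \eqref{eq:neg} applies.
\end{proof}

\begin{proposition}[Remainder]\label{prop:Z}
There holds $\tn{Zv}_*\lesssim\tn{v}_0$ for all $v\in V_h$.
\end{proposition}
\begin{proof}
By definition,
\[
Zv=I_h\Big(v-\sum_Q\chi_Q(v-\bar v)\Big)+\sum_QI_h(y^0+y^1+P_iu_Q).
\]
Lemma~\ref{lem:loc} implies $\nm{u_Q}\lesssim\delta(v)$. Hence each term of the last sum is $\lesssim\delta(v)$ in $L^2$ and $\lesssim\delta(v)/r$ in $\nm{\cdot}_{1,h}$. The function $I_h(\chi_Q(v-\bar v))$ is $\lesssim\delta(v)$ in $L^2$ and $\lesssim\nm{v}_{1,h,Q}+\delta(v)/r$ in $\nm{\cdot}_{1,h}$. Summation gives $\tn{Zv}_0\lesssim\tn{v}_0$.

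The first argument of $I_h$ equals $(1-\omega_0)v+\sum_Q\chi_Q\bar v$. Let $\rho_T:=\gamma_T/L\ge h$. Then $\rho_T\simeq h$ near the support of $1-\omega_0$, where we use an inverse inequality, and $\rho_T\simeq r$ on $\ball_{12}$. Therefore
\[
J^2:=\sum_T\rho_T^2\nm{Zv}_{1,h,T}^2\lesssim\nm{v}^2 .
\]
Inverse trace inequalities give $s(Zv,Zv)\lesssim LJ^2$ and $|c(Zv,z)|\lesssim LJ\nm{z}$ for $z\in V_h$. The claim follows from $L\le\mu$.
\end{proof}

\subsection{Analysis of the convective form}
\begin{lemma}[Grid-scale functions]\label{lem:grid}
Let $u$ be element-wise in $H^1$ and supported in $\ball_5$. Then
\[
|c(u,z)|\lesssim(U/h)^{1/2}\nm{u}_\flat\tn{z}_Q\qquad\forall z\in V_h .
\]
\end{lemma}
\begin{proof}
Since $c(u,\bar z)=0$, we can replace $z$ by $z^Q=z_0+z_1$ with $z_1:=P_0z^Q$. By Lemma~\ref{lem:cut} we have $\nm{z_1}_\lambda\lesssim\nm{z^Q}_{\osc}\lesssim\tn{z}_Q$. Trace inequalities and \eqref{eq:P0} give
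\[
|c(u,z_0)|\lesssim(U/h)\nm{u}_\flat\osc_k(z^Q)\le(U/h)^{1/2}\nm{u}_\flat\nm{z^Q}_{\osc}.
\]
Further $c(u,z_1)=-(u,b_h\cdot\nabla z_1)$. By \eqref{eq:fourier} with $n=k-1$ this is $\lesssim\nm{u}_\flat\osc_{k-1}(b_h\cdot\nabla z_1)$. We freeze $b_h$ on each ball $B(x,Kh)$ and use the Bramble--Hilbert lemma and \eqref{eq:basic}:
\[
\osc_{k-1}(b_h\cdot\nabla z_1)\lesssim Uh^k|z_1|_{k+1}+Lh|z_1|_1\lesssim(U/h)^{1/2}\nm{z_1}_\lambda .
\]
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
Let $f\in[H^{k+1}(\rr^d)]^d$ be solenoidal and supported in $\ball_4$. Then $\tn{I_hf}\lesssim\nm{f}_\lambda$ and
\[
|c(I_hf,z)-(\beta\cdot\nabla f,z)|\lesssim\nm{f}_\lambda\tn{z}_Q\qquad\forall z\in V_h .
\]
\end{lemma}
\begin{proof}
The first bound follows from the interpolation estimates and $s(f,\cdot)=0$. By \eqref{eq:interp} and \eqref{eq:neg} we have $\nm{I_hf-f}_\flat\lesssim h^{k+1}|f|_{k+1}$, so Lemma~\ref{lem:grid} bounds $c(I_hf-f,z)$. Finally, $c(f,z)=(b_h\cdot\nabla f,z)$. Replacing $b_h$ by $\beta$ causes an error $\lesssim Lh|f|_1\nm{z}_Q$, which is bounded by means of \eqref{eq:basic}.
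\end{proof}

The graph norm only involves solenoidal test functions. The next lemma shows that locally it controls all test functions. This is the reason why scalar transport problems suffice.

\begin{lemma}[General test functions]\label{lem:test}
Let $v\in V_h$, and let $z\in[H^{k+1}(\rr^d)]^d$ be supported in $\ball_2$. Then
\[
|(v,\beta\cdot\nabla z)|+|(v_Q,\beta\cdot\nabla z)|\lesssim\tn{v}_{*,Q}\nm{z}_\lambda .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the fundamental solution of the Laplacian for $d=3$, or $(2\pi)^{-1}\log(|x|/r)$ for $d=2$, smoothly cut off at the radius $r$. Then $\Delta\Phi=\delta_0-\psi$ with the Dirac measure $\delta_0$ and a smooth function $\psi$ with $\nm{\psi}_{L^1}+r\nm{\nabla\psi}_{L^1}\lesssim1$. We split
\[
z=f+\nabla q+\psi*z,\qquad q:=\dv(\Phi*z),\qquad f:=\Delta(\Phi*z)-\nabla q .
\]
All three parts are supported in $\ball_3$, and $\dv f=0$. Since $|\xi|^2|\hat\Phi|=|1-\hat\psi|\lesssim1$, we have $\nm{f}_\lambda\lesssim\nm{z}_\lambda$ and $\nm{\nabla q}\lesssim\nm{z}$.

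Lemma~\ref{lem:cons} and the skew-symmetry of $c$ give $|(v,\beta\cdot\nabla f)|\lesssim\tn{v}_{*,Q}\nm{f}_\lambda$. For the gradient part we use
\[
(\beta\cdot\nabla)\nabla q=\nabla(\beta\cdot\nabla q)-(\nabla\beta)^T\nabla q .
\]
The first term is orthogonal to $v$, so this part contributes $\lesssim L\nm{v}_Q\nm{z}$. The third part contributes $\lesssim(U/r)\nm{v}_Q\nm{z}=L\nm{v}_Q\nm{z}$. This proves the bound for $v$.

For $v_Q$ we use Lemma~\ref{lem:loc} and integrate by parts:
\begin{align*}
(v_Q,\beta\cdot\nabla z)={}&(v,\beta\cdot\nabla(\chi_Qz))-(v,(\beta\cdot\nabla\chi_Q)z)\\
&+(\beta\cdot\nabla(\chi_Q\bar v+y^1),z)+(w,\beta\cdot\nabla z).
\end{align*}
Leibniz' rule and Friedrichs' inequality give $\nm{\chi_Qz}_\lambda\lesssim\nm{z}_\lambda$, so the first term is covered by the bound for $v$. By \eqref{eq:yw} the other terms are $\lesssim L\nm{v}_Q(\nm{z}+h|z|_1)$, and \eqref{eq:basic} concludes the proof.
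\end{proof}

\begin{lemma}[Sweeps]\label{lem:sweep}
For $x\in X_Q$, $\psi\in H_0^{k+1}(Q)$ and $j\ge0$ there holds
\[
|(x,\beta\cdot\nabla\psi)|\lesssim\nm{x}_{j,*}\,\sigma_j^{1/2}\big(\nm{\psi}+\ell_j^{k+1}|\psi|_{k+1}\big).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the $L^2$ projection onto $X_Q$. Then
\[
-(x,\beta\cdot\nabla\psi)=c_Q(x,\pi\psi)+c_Q(x,\psi-\pi\psi),
\]
and $\nm{\pi\psi}_j^2\lesssim\sigma_j\nm{\psi}^2+Uh^{2k+1}|\psi|_{k+1}^2$. In the volume part of the second term we can subtract a constant from $\beta$ on each cell, by orthogonality. This part is thus $\lesssim L\nm{x}\nm{\psi}$. The face part is $\lesssim\nm{x}_j(Uh^{2k+1})^{1/2}|\psi|_{k+1}$. It remains to note that $L\le\sigma_j$ and $Uh^{2k+1}\le\sigma_j\ell_j^{2k+2}$.
\end{proof}

\subsection{Stability of the decomposition}
In the following proofs we suppress the finite sums over $\tau$.

\begin{proposition}[Synthesis]\label{prop:R}
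Let $w=\sum_{j<i}R_{Q,j}x_j$. Then for all $z\in V_h$
\[
\tn{w}^2\lesssim\sum_j\sigma_j\nm{x_j}^2,\qquad|c(w,z)|\lesssim\Big(\sum_j\nm{x_j}_{j,*}^2\Big)^{1/2}\tn{z}_Q .
\]
\end{proposition}
\begin{proof}
We have $w=I_hf$, where $f=\sum_j\zeta_j*(\tilde\chi x_j)$ is solenoidal and supported in $\ball_4$. By \eqref{eq:sq1}, $\nm{f}_\lambda^2\lesssim\sum_j\sigma_j\nm{x_j}^2$. In view of Lemma~\ref{lem:cons} it only remains to bound $(\beta\cdot\nabla f,z)=(\beta\cdot\nabla f,z^Q)$. With $z_j:=\check\zeta_j*z^Q$ this equals
\[
\sum_j\Big(-(x_j,\beta\cdot\nabla(\tilde\chi z_j))+(x_j,(\beta\cdot\nabla\tilde\chi)z_j)+(\tilde\chi x_j,\Theta_j^{\check\zeta}z^Q)\Big).
\]
For the first term we use Lemma~\ref{lem:sweep}, Leibniz' rule with $\ell_j\le r$, and \eqref{eq:sq2}. For the second we use $|\beta\cdot\nabla\tilde\chi|\lesssim L\le\sigma_j$ and \eqref{eq:sq2}. For the third we use \eqref{eq:sq4} and $L\le\mu\le\sigma_j$. Each sum is $\lesssim(\sum_j\nm{x_j}_{j,*}^2)^{1/2}\nm{z^Q}_{\osc}$, and Lemma~\ref{lem:cut} applies.
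\end{proof}

\begin{proposition}[Analysis]\label{prop:E}
For $v\in V_h$ there holds
\[
\sum_{j<i}\sigma_j\nm{E_{Q,j}v}^2\lesssim\tn{v}_Q^2,\qquad\sum_{j<i}\nm{E_{Q,j}v}_{j,*}^2\lesssim\tn{v}_{*,Q}^2 .
\]
\end{proposition}
\begin{proof}
Let $x_j=E_{Q,j}v=\eta_j*v_Q-\eta_j*e$. By \eqref{eq:sq3}, \eqref{eq:vQ} and \eqref{eq:basic},
\begin{equation}\label{eq:e}
\sum_j\big(\sigma_j\nm{\eta_j*e}^2+\sigma_j^{-1}\nm{\beta\cdot\nabla(\eta_j*e)}^2\big)\lesssim\tn{v}_Q^2 .
\end{equation}
Together with \eqref{eq:sq2} this gives the first claim. As $x_j\in H_0^1(Q)$, we have
\[
\nm{x_j}_{j,*}^2\le\sigma_j\nm{x_j}^2+\sigma_j^{-1}\nm{\beta\cdot\nabla x_j}^2 .
\]
We write
\[
\beta\cdot\nabla x_j=g_j+\Theta_j^\eta v_Q-\beta\cdot\nabla(\eta_j*e),\qquad g_j:=\eta_j*\dv(\beta v_Q).
\]
The last two terms are bounded by \eqref{eq:sq4} and \eqref{eq:e}. For the first, let $G^2:=\sum_j\sigma_j^{-1}\nm{g_j}^2$ and $z:=\sum_j\sigma_j^{-1}\check\eta_j*g_j$. The field $z$ is supported in $\ball_2$, and $\nm{z}_\lambda\lesssim G$ by \eqref{eq:sq1}. Lemma~\ref{lem:test} yields
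\[
G^2=-(v_Q,\beta\cdot\nabla z)\lesssim\tn{v}_{*,Q}\,G .
\]
\end{proof}

For the grid-scale part we need the regularized Bogovski\u\i{} operator of Costabel and McIntosh \cite[Section 3]{CM}. It is a pseudodifferential operator of order $-1$ that preserves supports in a given closed ball. After scaling, it provides for every solenoidal $u\in[L^2(\rr^d)]^d$ supported in that ball a skew-symmetric matrix field $\Upsilon$, supported in the same ball, with
\begin{equation}\label{eq:CM}
\dv\Upsilon=u,\qquad\nm{\Upsilon}\lesssim\nm{u}_{-1},\qquad|\Upsilon|_1\lesssim\nm{u}.
\end{equation}

\begin{proposition}[Grid-scale part]\label{prop:D}
For $v,z\in V_h$ there holds
\[
\tn{D_Qv}\lesssim\tn{v}_Q,\qquad|c(D_Qv,z)|\lesssim\tn{v}_Q\tn{z}_Q .
\]
Further, $D_Qv=\sum_aw_a$ with $w_a\in V_a$ supported in $\ball_2$ and $\sum_a\tn{w_a}^2\lesssim\tn{v}_Q^2$.
\end{proposition}
\begin{proof}
We have $D_Qv=I_hu$ with $u=(v_Q-P_0v_Q)+P_0e$. From $1-\hat\varphi=O(|\xi|^{2k+4})$, \eqref{eq:fourier}, \eqref{eq:P0} and \eqref{eq:vQ} we obtain $\nm{u}_\flat\lesssim\osc_k(v_Q)$. By \eqref{eq:interp} and \eqref{eq:neg}, $\nm{I_hu}_\flat\lesssim\nm{u}_\flat$. Hence
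\[
\sigma_0\nm{D_Qv}_\flat^2\lesssim\tn{v}_Q^2 .
\]
Inverse inequalities give $\tn{w}^2\lesssim\sigma_0\nm{w}^2$ for $w\in V_h$ supported in $\ball_2$. This and Lemma~\ref{lem:grid} prove the first two claims.

Let $\Upsilon$ be the potential \eqref{eq:CM} of $D_Qv$ on $\ball_1$, and let $\psi_a$ be the hat function of the vertex $a$. The functions $w_a:=I_h\dv(\psi_a\Upsilon)\in V_a$ sum to $D_Qv$. Since $k\ge1$, we have $\nm{D_Qv}_{-1}\lesssim h\nm{D_Qv}_\flat$. Thus \eqref{eq:interp} and \eqref{eq:CM} give
\[
\sum_a\nm{w_a}^2\lesssim\nm{D_Qv}_\flat^2+h^{-2}\nm{\Upsilon}^2+|\Upsilon|_1^2\lesssim\nm{D_Qv}_\flat^2 .
\]
\end{proof}

\begin{theorem}\label{thm:equiv}
The operators $B_1$ and $B_2$ are SPD, and for all $v\in V_h$
\[
\langle B_1^{-1}v,v\rangle\simeq\tn{v}^2,\qquad\langle B_2^{-1}v,v\rangle\simeq\tn{v}_*^2 .
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:fict} twice. The operator $B_1$ belongs to the map
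\[
(v_0,(w_a),(x_{Q,j}))\mapsto Zv_0+\sum_aw_a+\sum_{Q,j}R_{Q,j}x_{Q,j}
\]
and to a squared norm equivalent to $\tn{v_0}_0^2+\sum_a\tn{w_a}^2+\sum_{Q,j}\sigma_j\nm{x_{Q,j}}^2$. The map is bounded into $(V_h,\tn{\cdot})$ by Propositions~\ref{prop:Z} and \ref{prop:R} and the bounded overlap. The decomposition \eqref{eq:decomp} with $v_0=v$ defines a right inverse. It is bounded by Propositions~\ref{prop:E} and \ref{prop:D} and \eqref{eq:sum}. This proves the claim for $B_1$.

By this result and \eqref{eq:sym}, the operator $B_2$ belongs to the map
\[
(v_0,(x_{Q,j}))\mapsto Wv_0+\sum_{Q,j}R_{Q,j}x_{Q,j}
\]
and to a squared norm equivalent to $\tn{v_0}^2+\sum_{Q,j}\nm{x_{Q,j}}_{j,*}^2$. Propositions~\ref{prop:Z} and \ref{prop:D}, the Cauchy--Schwarz inequality and \eqref{eq:sum} give $\tn{Wv_0}_*\lesssim\tn{v_0}$. In the same way Proposition~\ref{prop:R} bounds the sum in the graph norm. By \eqref{eq:decomp}, the map $v\mapsto(v,(E_{Q,j}v))$ is a right inverse. It is bounded by Proposition~\ref{prop:E} and \eqref{eq:sum}.
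\end{proof}

\medskip
\emph{Proof of the convergence statements of Theorem~\ref{thm:main}.}
Let $\nm{Mv}_{V_h'}:=\sup_zm(v,z)/\tn{z}$. Assumption~\ref{ass:form} implies
\[
\nm{Mv}_{V_h'}\lesssim\tn{v}_*\lesssim\tn{v}+\nm{Mv}_{V_h'}\le2\kappa\nm{Mv}_{V_h'} .
\]
By Theorem~\ref{thm:equiv} we have $\langle M^*B_1Mv,v\rangle\simeq\nm{Mv}_{V_h'}^2$, and therefore
\[
\kappa^{-2}\langle B_2^{-1}v,v\rangle\lesssim\langle M^*B_1Mv,v\rangle\lesssim\langle B_2^{-1}v,v\rangle .
\]
This is the bound on the condition number. The standard estimate for the conjugate gradient method now gives $\tn{u_h-u^n}_*\le C\kappa\,e^{-n/(C\kappa)}\tn{u_h-u^0}_*$. \hfill$\square$

\section{Computational costs}\label{sec:cost}
We complete the proof of Theorem~\ref{thm:main} by counting operations in exact real arithmetic. One step for \eqref{eq:normal} applies each of $M$, $M^*$, $B_1$ and $B_2$ once, and hence $B_0$ twice. The patch problems have bounded size.

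By Lemma~\ref{lem:cover}, the cubes contain $\sum_QO((r/h)^d)=O(N)$ lattice cells in total, and each cube has $O(\log N)$ levels. The centers $x_Q$ are found by one pass over the elements per level. It therefore suffices to show that every operation on one cube and one level costs $O(1)$ per cell.

All functions in the algorithm, including $\beta$ and $y^0$, are piecewise polynomials of bounded degree, with boundedly many polytopal pieces per cell or element. So the interpolations $I_h$ and $\Pi$, the multiplications by cut-off functions, and the assembly of $M_{Q,j}$ have this cost. The remaining operations in \eqref{eq:y}, $P_j$, $E_{Q,j}$ and $R_{Q,j}$ are running integrals along lattice lines and convolutions of piecewise polynomials on the lattice. Each kernel is a bounded sum of tensor products of splines with boundedly many knots in $\ell_j\mathbb Z\subset h\mathbb Z$. A one-dimensional convolution with such a spline consists of boundedly many running integrals and lattice shifts, regardless of $\ell_j$. Finally, $N_{Q,j}$ requires one forward and one backward sweep with blocks of bounded size.

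The same formulas extend all these operators linearly to $BDM_k$ coefficient vectors. The adjoints are applied by transposing the individual steps, at the same cost. This proves the stated operation count.

\begin{remark}
If $B_0$ can be applied in $O(N\log N)$ operations and $L\Delta t\lesssim1$, one implicit time step costs $O(N\log N\log(2/\varepsilon))$ operations, uniformly in $\nu$ and the Courant number. With a direct Stokes solver, a single factorization of the condensed matrix of \cite{LLS1} serves for all such steps. The Oseen matrix is only applied, so the stabilization $s$ does not affect this factorization.
\end{remark}

\begin{remark}
The bound deteriorates with $L/\sigma$, so it gives no robustness for the stationary problem. It does not cover graded meshes, inflow boundaries, or the upwind method without $s$ at large mesh P\'eclet numbers. The constants $K$ and $\Gamma$ and the spline degrees are chosen to keep the proof short, and they are large. We have not tested the method numerically and make no claim about its efficiency at moderate problem sizes.
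\end{remark}

\end{document}
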